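\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbb P}\newcommand{\bV}{\mathbb V}\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cB}{\mathcal B}
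\newcommand{\1}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Holomorphic Vector Bundles and the Borel--Weil Problem\\
for Root Graded Banach--Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the holomorphic sections of every holomorphic Banach vector bundle
over a flag manifold $G/P$ of a weakly root graded Banach--Lie group form a
Banach space. This was known for homogeneous bundles. We then characterize, by
operator identities, the irreducible representations of $P$ whose bundles have
non-zero sections. For completely irreducible representations we solve these
identities for $\GL_n(A)$, where $A$ is any unital Banach algebra, and for all
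root graded groups with an irreducible simply laced root system of rank at least
three. The solutions are products of a character, a finite dimensional highest
weight space and a mixed tensor representation.
\end{abstract}

\section*{Introduction}

A complex Banach--Lie algebra is weakly root graded if it contains a finite
dimensional semisimple subalgebra $\g_\Delta$ and splits into finitely many weight
spaces for a Cartan subalgebra of $\g_\Delta$. The basic examples are $\gl_n(A)$
for a unital Banach algebra $A$, and $\g_\Delta\otimes A$ for a commutative one.
The corresponding connected groups $G$ have parabolic subgroups $P$ and flag
manifolds $G/P$, which in general are not even locally compact.

M\"uller, Neeb and Sepp\"anen \cite{MNS} extended Borel--Weil theory to these
manifolds. A holomorphic representation $(\rho,E)$ of $P$ on a Banach space
defines a homogeneous bundle, whose space of sections is
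\[ \cO_\rho(G,E)=\{f\in\cO(G,E): f(gp)=\rho(p)^{-1}f(g)\text{ for }g\in G,\ p\in P\}. \]
Their main result \cite[Thm.~3.7]{MNS} makes this space a holomorphic Banach
$G$-module if $P$ is connected and $\rho$ is trivial on the unipotent part of $P$.
They leave open for which irreducible $\rho$ the space is non-zero. The present
paper removes the hypotheses of that theorem and takes up the open question.

Our first result is that \emph{for every parabolic subgroup $P$ and every
holomorphic Banach vector bundle over $G/P$, homogeneous or not, the holomorphic
sections form a Banach space, which embeds as a closed subspace into the jets of
some finite order at any given point} (Corollary~\ref{cor:main}). The essential
gain is that homogeneity is dropped, so that the weight arguments of \cite{MNS} are
no longer available. Instead we construct holomorphic families of rational curves
joining nearby points of $G/P$ (Theorem~\ref{thm:curves}), and show that such
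families force the conclusion on any connected Banach manifold
(Theorem~\ref{thm:banach}). The analytic tool is Siegel's Schwarz lemma argument
\cite{Si}. Rational curves have been used for finiteness theorems on finite
dimensional homogeneous spaces by Bien, Borel and Koll\'ar \cite{BBK}, and for the
function theory of loop spaces by Lempert and Szab\'o \cite{LS}. For line bundles
on the loop space of $\bP^1$ and the finite dimensionality of their spaces of
sections, see Zhang \cite{Z1,Z2}.

In Section~\ref{sec:3} we turn to the existence of sections, for simply connected
$G$ and connected $P$. Theorem~\ref{thm:crit} gives a necessary and sufficient
condition for all weakly root graded groups and all irreducible $\rho$. In the root
graded case it consists of one identity of Cayley--Hamilton type for each simple
root (Theorem~\ref{thm:newton}). This section mainly transfers known algebra to the
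Banach setting. For abstract root graded Lie algebras the corresponding criterion
is due to Seligman and to Manning, Neher and Salmasian \cite{MaNS}, and the
explicit identity in type $A_1$ is due to Lau and Mathieu \cite{LM}.

Much less is known about the solutions of these identities. Neeb and Sepp\"anen
\cite{NS} found the line bundles with sections for $\g_\Delta\otimes A$, $A$
commutative. For $\fsl_n(A)$ with non-commutative $A$, the identities are solved in
\cite{MaNS} for highest weights whose support contains no two adjacent nodes, and
one further weight of $\fsl_4(A)$ is examined there. In Section~\ref{sec:4} we treat
$\GL_n(A)$ for all $A$, all $n\ge2$ and all highest weights. We show that a
completely irreducible representation has sections if and only if the diagonal
matrices act on its highest weight space by
\[ \chi(a_1)\cdots\chi(a_n)\,R^+(a_1)R^-(a_n^{-1})\otimes\rho_F(a_1,\ldots,a_n). \]
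Here $\chi$ is the exponential of a trace, $R^+$ and $R^-$ are commuting polynomial
representations of $A$ and $A^{\rm op}$, and $\rho_F$ is the highest weight space of
a finite dimensional irreducible representation. After a normalization these data
are unique (Theorem~\ref{thm:gl}). Thus all infinite dimensional phenomena occur at
the two ends of the Dynkin diagram. In Section~\ref{sec:5} we extend the
description to every root graded group of type $A_r$, $D_r$ or $E_r$ with $r\ge3$.

We do not obtain such a list for general root graded groups of type $A_1$, $A_2$ or
of non-simply laced type. For these, and for irreducible representations that are
not completely irreducible, our answer is the criterion of Section~\ref{sec:3}. An
appendix collects the algebraic lemmas used in the last two sections.

\section{Rational curves in flag manifolds}\label{sec:1}

In this section we fix notation and construct the curves on which the Banach space
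theorem rests. All spaces are complex, and $B(E)$ is the algebra of bounded
operators on a Banach space $E$.

\subsection*{Weakly root graded groups}

Let $\g_\Delta$ be a semisimple Lie algebra with Cartan subalgebra $\h$ and root
system $\Delta$, and let $\h_\R$ be the real span of the coroots $\check\alpha$.

\begin{definition}[\cite{MNS}]
A Banach--Lie algebra $\g\supseteq\g_\Delta$ is \emph{weakly $\Delta$-graded} if it
is a finite direct sum $\g_0\oplus\bigoplus_{\mu\in\cR}\g_\mu$ of $\h$-weight spaces,
where $0\notin\cR$. It is \emph{$\Delta$-graded} if also $\cR=\Delta$ and
$\sum_\alpha[\g_\alpha,\g_{-\alpha}]$ is dense in $\g_0$.

For $x\in\h_\R$, let $\fn$, $\fl$ and $\fu$ be the sums of the eigenspaces of $\ad x$
with negative, zero and positive eigenvalue, and put $\fp:=\fl\oplus\fu$. If $G$ is a
connected Banach--Lie group with Lie algebra $\g$, a \emph{parabolic subgroup} is an
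open subgroup $P$ of the normalizer $N_G(\fp)$.
\end{definition}

We keep this notation throughout. By \cite[Sect.~1]{MNS}, $P$ has Lie algebra $\fp$,
the quotient $G/P$ is a complex Banach manifold, and $G\to G/P$ has local
holomorphic sections. We write $o$ for the base point.

Let $G_\Delta$ be the simply connected group with Lie algebra $\g_\Delta$. We
suppress the homomorphism $G_\Delta\to G$ from the notation. The connected parabolic
subgroup $P_\Delta$ with Lie algebra $\fp\cap\g_\Delta$ fixes $o$. So we have a
holomorphic map from the projective manifold $G_\Delta/P_\Delta$ to $G/P$.

\subsection*{Families of curves}

\begin{definition}
A Banach manifold $X$ is \emph{locally $\bP^1$-connected} if every point has an open
neighborhood $W$ for which there is a holomorphic map
$F\colon\bP^1\times W\times W\to X$ with $F(0,z,z')=z$ and $F(1,z,z')=z'$.
\end{definition}

\begin{theorem}\label{thm:curves}
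The manifold $G/P$ is locally $\bP^1$-connected.
\end{theorem}

\begin{proof}
Let $\mu_1,\ldots,\mu_r$ be the weights of $\fn$, and write $y\in\fn$ as
$y_1+\cdots+y_r$ with $y_j\in\g_{\mu_j}$. For $N:=|\cR|+1$ we have $(\ad y_j)^N=0$.
The Weyl conjugates of $\mu_j$ sum to zero, so one of them is non-negative on $x$.
Hence there is $g_j\in G_\Delta$ with $\Ad(g_j)^{-1}\g_{\mu_j}\subseteq\fp$, so that
\begin{equation}\label{eq:fix}
\exp(y_j)\,g_jo=g_jo\quad\text{for all }y_j\in\g_{\mu_j}.
\end{equation}

Choose distinct points $t_1,\ldots,t_r\in\C\setminus\{0,1\}$. Define recursively
$d_j:=1+\sum_{i<j}m_i$ and $m_j:=Nd_j$, and put
\[ q_j(t):=c_j\,\frac{t\prod_{i<j}(t-t_i)^{m_i}}{(t-t_j)^{d_j}}, \]
with $c_j$ chosen so that $q_j(1)=1$. Then $q_j(0)=0$, and $t_j$ is the only pole of
$q_j$ on $\bP^1$.

Next choose polynomials $\phi_i$ with $\phi_i(0)=\phi_i(1)=0$ and
$\phi_i\equiv\delta_{ij}$ modulo $(t-t_j)^{m_j}$ for all $j$. Write
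$g_i=\prod_k\exp z_{ik}$ with root vectors $z_{ik}\in\g_\Delta$, and put
\[ \gamma(t):=\prod_i\prod_k\exp(\phi_i(t)z_{ik}). \]
This is a morphism of varieties $\C\to G_\Delta$ with $\gamma(0)=\gamma(1)=\1$. Since
$G_\Delta/P_\Delta$ is projective, $t\mapsto\gamma(t)o$ extends to a holomorphic map
$c\colon\bP^1\to G/P$. For $t\notin\{t_1,\ldots,t_r\}$ we now define
\[ H(t,y):=\exp(q_1(t)y_1)\cdots\exp(q_r(t)y_r)\,c(t). \]

We claim that $H$ extends holomorphically to $\bP^1\times\fn$. Near a point
$(t_j,y^0)$ the factors with index $i<j$ are holomorphic. The functions $q_i$ for
$i>j$, and all $\phi_i-\delta_{ij}$, vanish to order $m_j$ at $t_j$. Therefore
\[ \prod_{i>j}\exp(q_i(t)y_i)\cdot\gamma(t)g_j^{-1}=\exp\big((t-t_j)^{m_j}Z(t,y)\big) \]
with a holomorphic $\g$-valued map $Z$. By \eqref{eq:fix},
\[ \exp(q_jy_j)\exp\big((t-t_j)^{m_j}Z\big)\,g_jo
 =\exp\big((t-t_j)^{m_j}e^{q_j\ad y_j}Z\big)\,g_jo. \]
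The pole of $e^{q_j\ad y_j}$ has order at most $(N-1)d_j<m_j$. So the right hand
side is holomorphic, which proves the claim.

We have $H(0,y)=o$ and $H(1,y)=\kappa(y):=\exp(y_1)\cdots\exp(y_r)o$. The map
$\kappa$ is locally biholomorphic at $0$, because $\g=\fn\oplus\fp$. Let $s$ be a
local holomorphic section of $G\to G/P$ near a given point. On a small neighborhood
of that point,
\[ F(t,z,z'):=s(z)\,H\big(t,\kappa^{-1}(s(z)^{-1}z')\big) \]
has the required properties.
\end{proof}

\section{Spaces of holomorphic sections}\label{sec:2}

We now show that the curves of the preceding section bound every section by a finite
jet. Transition functions of Banach bundles are understood to be holomorphic for the
operator norm, and $\Gamma(\bV)$ denotes the space of holomorphic sections of $\bV$.

\subsection*{Arbitrary bundles}

\begin{lemma}\label{lem:siegel}
Let $\Omega$ be a Banach manifold, $\omega_0\in\Omega$, and let $\mathbb W$ be a
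holomorphic Banach bundle over $\bP^1\times\Omega$. Fix trivializations near
$(0,\omega_0)$ and $(1,\omega_0)$. Then there are $k\in\N$, $C>0$ and a neighborhood
$\Omega'$ of $\omega_0$ such that
\[ \|s(1)\|\le C\max_{l\le k}\|s^{(l)}(0)\| \]
for each $\omega\in\Omega'$ and each holomorphic section $s$ over
$\bP^1\times\{\omega\}$.
\end{lemma}

\begin{proof}
By compactness we find $\Omega'$ and M\"obius coordinates $z_0,\ldots,z_N$ on $\bP^1$
such that the discs $D_i(r):=\{|z_i|<r\}$ have the following properties. The $D_i(1)$
cover $\bP^1$. The bundle is trivial over each $D_i(4)\times\Omega'$. The coordinates
$z_0$ and $z_1$ are multiples of $t$ and $t-1$, and the corresponding trivializations
are the given ones. Finally, the transition functions are bounded by some $C_0\ge1$
on all sets $(\overline{D_i(3)}\cap\overline{D_j(3)})\times\Omega'$.

Let $s\ne0$ have local representatives $s_i$, and put $M_i:=\sup_{D_i(1)}\|s_i\|$. We
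may assume that $\max_iM_i=1$. Then $\|s_j\|\le C_0$ on $\overline{D_j(3)}$. If
$D_i(1)$ meets $D_j(1)$, then $\|s_j\|\le C_0M_i$ on a fixed closed disc in the
intersection. The two constants theorem for the subharmonic function $\log\|s_j\|$
gives $M_j\le C_0M_i^\theta$, where $\theta\in(0,1)$ depends only on the discs.

Following a chain of discs from $D_0(1)$ to one with $M_j=1$, we get
$1\le C_0^NM_0^{\theta^N}$. Hence $M_0\ge c$ for some $c>0$ independent of $s$ and
$\omega$. Write $s_0=\sum_la_lz_0^l$. Then $\|a_l\|\le C_03^{-l}$. If $k$ is so large
that $C_0\sum_{l>k}3^{-l}\le c/2$, it follows that
\[ \sum_{l\le k}\|a_l\|\ge c/2\ge(c/2)\|s(1)\|.\qedhere \]
\end{proof}

\begin{theorem}\label{thm:banach}
Let $X$ be a connected, locally $\bP^1$-connected Banach manifold, and let $\bV$ be a
holomorphic Banach bundle over $X$. Then the following assertions hold:
\begin{description}
\item[\rm(a)] For every $p\in X$ and every sufficiently small open neighborhood $W$
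of $p$, the supremum $\|s\|_W$, taken in a trivialization, is a complete norm on
$\Gamma(\bV)$. All these norms are equivalent.
\item[\rm(b)] For every $p\in X$ there is a $k$ such that $s\mapsto j^k_ps$ maps
$\Gamma(\bV)$ isomorphically onto a closed subspace of the Banach space of $k$-jets
at $p$.
\end{description}
\end{theorem}

\begin{proof}
Call an open set $W$, equipped with a chart and a trivialization, \emph{good} if
there are $k$ and $C$ with
\begin{equation}\label{eq:good}
\|s\|_W\le C\|j^k_zs\|\quad\text{for all }z\in W,\ s\in\Gamma(\bV).
\end{equation}
Open subsets of good sets are good.

Every point $p$ has a good neighborhood. To see this, apply Lemma~\ref{lem:siegel} to
$F^*\bV$ at $\omega_0=(p,p)$, with the trivializations pulled back from one near $p$.
The section $t\mapsto s(F(t,z,z'))$ has the value $s(z')$ at $t=1$. The
$t$-derivatives of $F$ at $t=0$ of order at most $k$ are bounded for $(z,z')$ near
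$(p,p)$. By the chain rule, the derivatives of our section at $0$ are thus bounded by
a fixed multiple of $\|j^k_zs\|$. This is \eqref{eq:good}.

Suppose that two good sets $W$ and $W'$ share a point $z$. The Cauchy estimates bound
each jet of $s$ at $z$ by a multiple of $\|s\|_W$. So \eqref{eq:good} for $W'$ gives
$\|s\|_{W'}\le C'\|s\|_W$. Since $X$ is connected, the seminorms attached to all
non-empty good sets are equivalent. They are therefore norms, and a Cauchy sequence
converges uniformly on every good set to a holomorphic section. This proves (a).
Part (b) follows from \eqref{eq:good} and the Cauchy estimates.
\end{proof}

\begin{corollary}\label{cor:main}
Let $G$ be a connected weakly root graded Banach--Lie group and $P$ any parabolic
subgroup. Then Theorem~\ref{thm:banach} applies to every holomorphic Banach bundle
$\bV$ over $G/P$. In particular, $\Gamma(\bV)$ is a Banach space, and it is finite
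dimensional if $G/P$ and the fibers are. Moreover, all holomorphic functions on $G/P$
are constant.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:curves} and \ref{thm:banach}. A holomorphic function is
constant on rational curves, hence locally constant.
\end{proof}

The last assertion was proved in \cite[Cor.~3.8]{MNS} for root graded groups.

\begin{remark}
The corollary does not extend to higher cohomology. For $G=\SL_2(\C[\eps])$,
$\eps^2=0$, the flag manifold $X$ is the tangent bundle of $\bP^1$. Expansion along
the fibers exhibits $H^1(\bP^1,\cO(-2k))$ as an equivariant direct summand of
$H^1(X,\cO)$ for each $k\ge1$. So $\check\alpha$ has the eigenvalues $2k-2$ on
$H^1(X,\cO)$, and it is bounded for no norm. Exponentiating these classes also gives
an infinite dimensional family of non-homogeneous line bundles on $X$.
\end{remark}

\subsection*{Homogeneous bundles}

Let $(\rho,E)$ be a Banach $\fp$-module which is a finite sum of $\h$-weight spaces.
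The \emph{coinduced module} $C(E):=\Hom_\fp(U(\g),E)_c$ consists of the linear maps
$\beta\colon U(\g)\to E$ for which all multilinear maps
$(z_1,\ldots,z_k)\mapsto\beta(z_1\cdots z_k)$ are continuous and
$\beta(Dz)=-\rho(z)\beta(D)$ holds for $z\in\fp$. The algebra $\g$ acts by
$(z\beta)(D)=-\beta(zD)$, and $\ev(\beta):=\beta(1)$ is $\fp$-equivariant. Let $V(E)$
be the submodule of $\g_\Delta$-finite vectors. We quote the following facts from
\cite[Lemmas~2.5, 2.7, 3.2, Thm.~2.12, Prop.~2.13]{MNS}.
\begin{description}
\item[\rm(F1)] A holomorphic Banach representation of $P$ or $G$ is a finite sum of
weight spaces with integral weights. In the second case it is locally
$\g_\Delta$-finite.
\item[\rm(F2)] The map $\ev$ is a bijection from the $\fn$-invariants of $C(E)$ onto
$E$. We denote its inverse by $v\mapsto\beta_v$. The space $V(E)$ is a Banach
$\g$-module on which $\ev$ is continuous.
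\item[\rm(F3)] If $E$ is irreducible and $V(E)\ne0$, then $V(E)$ contains all
$\beta_v$, and they generate an irreducible closed submodule. For each weight $\mu$
of $E$, the map $\ev$ identifies $V(E)_\mu$ with $E_\mu$.
\end{description}
Here and below, irreducibility refers to closed subspaces. We use the same letter for
a group representation and its derivative.

\begin{theorem}\label{thm:homog}
For every parabolic subgroup $P$ and every holomorphic Banach representation
$(\rho,E)$ of $P$, left translation defines a holomorphic representation $\pi$ of $G$
on the Banach space $\cO_\rho(G,E)$. If $G$ is simply connected and $P$ is connected,
then the Taylor expansion $\Phi(f)(D):=\ev_\1(\pi(D^\vee)f)$ is an isomorphism of
$\cO_\rho(G,E)$ onto $V(E)$. Here $D\mapsto D^\vee$ is the antipode of $U(\g)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:main}, the norm of $\cO_\rho(G,E)$ is equivalent to
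$\sup_O\|f\|$ for every small identity neighborhood $O$ in $G$. If
$O_1^{-1}O_1\subseteq O$, then $\sup_{O_1}\|\pi(g)f\|\le\sup_O\|f\|$ for $g\in O_1$.
So $\pi$ is bounded on $O_1$, and all $\pi(g)$ are bounded operators because $G$ is
connected. The maps $g\mapsto(\pi(g)f)(h)$ are holomorphic, and the evaluations in
$h\in O_1$ determine the norm. Hence $\pi$ is holomorphic for the operator norm.

The rest is as in \cite{MNS}. The map $\Phi$ is injective and equivariant, and it
takes values in $V(E)$ by (F1). Conversely, $V(E)$ integrates to $G$ by (F2), and
$\ev$ is $P$-equivariant since $P$ is connected. So $g\mapsto\ev(g^{-1}\beta)$ is a
preimage of $\beta\in V(E)$.
\end{proof}

\begin{remark}
In general, let $\hat P$ be the preimage of $P$ in the universal cover $\tilde G$,
and let $\rho_0$ be the lift of $\rho$ to the identity component of $\hat P$. The
group $\pi_0(\hat P)\cong\pi_1(G/P)$ acts on $\cO_{\rho_0}(\tilde G,E)\cong V(E)$ by
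$(p.f)(g)=\rho(p)f(gp)$, and $\cO_\rho(G,E)$ is the space of fixed vectors. See
\cite[Sect.~4]{MNS} for more on this reduction. From now on we assume that $G$ is
simply connected and $P$ is connected.
\end{remark}

\section{Existence of holomorphic sections}\label{sec:3}

In this section we decide when $\cO_\rho(G,E)$ is non-zero. Let $(\rho,E)$ be an
irreducible Banach $\fp$-module which is a finite sum of weight spaces with integral
weights. Then $\fu$ acts trivially, since its joint kernel is a non-zero closed
submodule.

\begin{definition}
The module $E$ is \emph{inducible} if it integrates to a representation of $P$ with
$\cO_\rho(G,E)\ne0$.
\end{definition}

This is equivalent to $V(E)\ne0$. Indeed, in that case (F3) makes $E$ a quotient of
the $P$-module $V(E)$, and Theorem~\ref{thm:homog} applies.

\subsection*{The general criterion}

Choose $x'\in\h_\R$ such that $\mu(x')\ne0$ for all $\mu\in\cR$, and such that
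$\mu(x')$ has the sign of $\mu(x)$ whenever $\mu(x)\ne0$. Let $\fm^+\supseteq\fn$ be
the sum of the $\g_\mu$ with $\mu(x')<0$, and $\fm^-$ the sum of those with
$\mu(x')>0$. Let $\Pi$ be the basis of the positive system
$\{\alpha\in\Delta:\alpha(x')<0\}$, with $\fsl_2$-triples
$(e_\alpha,\check\alpha,f_\alpha)$ in $\g_\Delta$. We write $\pr$ for the projection
of $U(\g)$ onto $U(\g_0)$ along $\fm^-U(\g)+U(\g)\fm^+$.

Let $\lambda$ be a weight of $E$ for which $\lambda(x')$ is minimal. Then
\begin{equation}\label{eq:top}
E_\lambda=\{v\in E:(\fm^+\cap\fl)v=0\}.
\end{equation}
The inclusion from left to right is clear. If $0\ne v\in E_\mu$ lies in the right
hand side, then $U(\fm^-\cap\fl)U(\g_0)v$ is dense in $E$. Its weights other than
$\mu$ are larger than $\mu$ on $x'$, so that $\mu=\lambda$. The argument also shows
that $E_\lambda$ is an irreducible $\g_0$-module. We call it the \emph{highest weight
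space} and put $m_\alpha:=\lambda(\check\alpha)$.

\begin{theorem}\label{thm:crit}
The module $E$ is inducible if and only if, for each $\alpha\in\Pi$, we have
$m_\alpha\ge0$ and
\[ \rho\big(\pr(Df_\alpha^{m_\alpha+1})\big)E_\lambda=0\quad
\text{for all $D\in U(\fm^+)$ of weight $(m_\alpha+1)\alpha$.} \]
In particular, inducibility depends only on the $\g_0$-module $E_\lambda$.
\end{theorem}

\begin{proof}
Let $0\ne v\in E_\lambda$. The map $u\mapsto\beta_u$ is $\fl$-equivariant, so
$\beta_v$ has weight $\lambda$ and is annihilated by $\fm^+$. Hence
\begin{equation}\label{eq:hc}
D'\beta_v=\beta_{\rho(\pr D')v}\quad\text{for all $D'\in U(\g)$ of weight zero.}
\end{equation}
By highest weight theory, $\beta_v$ is $\g_\Delta$-finite if and only if
$m_\alpha\ge0$ and $f_\alpha^{m_\alpha+1}\beta_v=0$ for all $\alpha\in\Pi$. Together
with (F3) and \eqref{eq:hc}, this shows that the conditions are necessary.

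Assume conversely that they hold, and that
$\gamma:=f_\alpha^{m_\alpha+1}\beta_v\ne0$ for some $\alpha$. The weights of
$U(\g)\beta_v$ are bounded below on $x'$, so $\fm^+$ acts locally nilpotently on this
module. Thus there is a weight vector $D\in U(\fm^+)$ such that $D\gamma$ is non-zero
and annihilated by $\fm^+$. By (F2) and \eqref{eq:top}, $D\gamma=\beta_u$ with
$u\in E_\lambda$. So $D$ has weight $(m_\alpha+1)\alpha$, and \eqref{eq:hc} gives
$u=0$. This contradiction shows that $\beta_v\in V(E)$.
\end{proof}

\subsection*{The root graded case}

Now assume that $\cR=\Delta$. This covers all $\Delta$-graded algebras and also
$\gl_n(A)$. For $\alpha\in\Pi$ and $a,b\in\g_\alpha$ put
\[ h_\alpha(a):=[a,f_\alpha],\qquad a\circ b:=\tfrac12[h_\alpha(a),b]. \]
Then $\g_\alpha$ is a Jordan algebra with unit $1=e_\alpha$ (\cite{Ti}), and we write
$a^{\circ j}$ for its powers. Define operators $\Lambda_k^\alpha(a)$ on $E_\lambda$ by
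Newton's recursion
\[ \Lambda^\alpha_0=\1,\qquad
k\Lambda^\alpha_k(a)=\sum_{j=1}^k(-1)^{j-1}\Lambda^\alpha_{k-j}(a)\,
\rho(h_\alpha(a^{\circ j})). \]

\begin{theorem}\label{thm:newton}
If $\cR=\Delta$, then $E$ is inducible if and only if $m_\alpha\ge0$ and
$\Lambda^\alpha_{m_\alpha+1}=0$ for all $\alpha\in\Pi$. In this case
$\Lambda_k^\alpha=0$ for all $k>m_\alpha$.
\end{theorem}

\begin{proof}
We drop the index $\alpha$ from $f$, $h$ and $\Lambda$. Since $\alpha$ is simple and
$\g_\alpha$ is abelian, the powers $a^k$, $a\in\g_\alpha$, span the weight space of
weight $k\alpha$ in $U(\fm^+)$. In view of Theorem~\ref{thm:crit} and its proof, it
suffices to verify the following form of Garland's identity \cite{Ga} on $E_\lambda$:
\begin{equation}\label{eq:garland}
\rho(\pr(a^kf^k))=(k!)^2\Lambda_k(a).
\end{equation}

Near $\1\in G$ define $\varphi(\exp y^-\exp z\exp y^+):=e^{\rho(z)}|_{E_\lambda}$,
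where $y^\pm\in\fm^\pm$ and $z\in\g_0$. Its derivatives at $\1$ are given by
$\rho\circ\pr$. So, for small $a$ and $t$,
\[ \psi(t):=\varphi(\exp a\exp tf)=\sum_k\frac{t^k}{(k!)^2}\,\rho(\pr(a^kf^k)). \]
Write $\exp a\exp tf=\exp y(t)\cdot\ell(t)\cdot\exp b(t)$ with $y(t)\in\g_{-\alpha}$,
$\ell(t)\in\exp\g_0$ and $b(t)\in\g_\alpha$. Taking left logarithmic derivatives and
applying $e^{\ad b}$, we obtain
\[ f+[b,f]+\tfrac12[b,[b,f]]=\Ad(\ell)^{-1}y'+\ell^{-1}\ell'+b'. \]
Hence $b'=-b\circ b$ and $\ell^{-1}\ell'=h(b)$. Since $b(0)=a$, we get
$b(t)=\sum_{j\ge1}(-t)^{j-1}a^{\circ j}$. Comparing coefficients in
$\psi'=\psi\cdot\rho(h(b))$ now gives \eqref{eq:garland}.
\end{proof}

\begin{corollary}\label{cor:poly}
Assume in addition that, for each $\alpha\in\Pi$ and $a\in\g_\alpha$, the operators
$\rho(h_\alpha(a^{\circ j}))$ commute. Then $E$ is inducible if and only if all the
maps
\[ K_\alpha(a):=\exp\rho(h_\alpha(\log a))|_{E_\lambda}, \]
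defined for $a$ near $1$, are polynomials. In this case
$K_\alpha=\Lambda^\alpha_{m_\alpha}$.
\end{corollary}

\begin{proof}
We have $K_\alpha(1+a)=\sum_k\Lambda_k^\alpha(a)$, and
$K_\alpha(za)=z^{m_\alpha}K_\alpha(a)$ for $z\in\C$ near $1$. So if $K_\alpha$ is a
polynomial, it is homogeneous of degree $m_\alpha\ge0$ and equal to its top Taylor
term at $1$. Now apply Theorem~\ref{thm:newton}.
\end{proof}

\section{General linear groups over Banach algebras}\label{sec:4}

In this section we solve the identities of Theorem~\ref{thm:newton} for
$\g=\gl_n(A)$, where $A$ is a unital Banach algebra and $n\ge2$.

A Banach module $E\ne0$ is \emph{completely irreducible} if the unital algebra
generated by its operators is dense in $B(E)$ for the strong operator topology. This
holds for irreducible modules of finite dimension, and for irreducible involutive
representations on Hilbert spaces. It implies that the commutant is $\C\1$. The
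property passes from a $\fp$-module $E$ to the $\g_0$-module $E_\lambda$, because
compressing $U(\fl)$ to $E_\lambda$ yields $U(\g_0)$. By Theorem~\ref{thm:crit} it
therefore suffices to treat a minimal parabolic subalgebra.

So let $\fp$ consist of the lower triangular matrices, and let $E=E_\lambda$ be a
module of the diagonal algebra $\g_0=A^n$. It is given by commuting Lie algebra
homomorphisms $r_i\colon A\to B(E)$, or by the local group homomorphisms
$\rho_i(a):=\exp r_i(\log a)$. By Corollary~\ref{cor:poly}, an irreducible $E$ is
inducible if and only if
\begin{equation}\label{eq:K}
K_i(a):=\rho_i(a)\rho_{i+1}(a)^{-1}\ \text{ is a polynomial for }1\le i<n.
\end{equation}

Let $\hat A$ be the set of equivalence classes of finite dimensional irreducible
representations $\sigma\colon A\to M_{d_\sigma}(\C)$. For a non-increasing
$\nu\in\Z^d$, let $\bS_\nu$ be the irreducible representation of $\GL_d(\C)$ with
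highest weight $\nu$. A homogeneous polynomial $R$ with $R(1)=\1$ is \emph{primitive}
if it has no non-constant scalar divisor; see the appendix for our conventions.

\begin{definition}\label{def:datum}
A \emph{highest weight datum} consists of:
\begin{description}
\item[\rm(D1)] A continuous linear functional $\tau$ on $A$ vanishing on commutators.
We put $\chi(a):=e^{\tau(\log a)}$.
\item[\rm(D2)] A Banach space $M\ne0$ and primitive polynomials
$R^\pm\colon A\to B(M)$ whose values together generate a strongly dense subalgebra,
and which satisfy
\[ R^+(ab)=R^+(a)R^+(b),\quad R^-(ab)=R^-(b)R^-(a),\quad [R^+(a),R^-(b)]=0. \]
\item[\rm(D3)] For each $\sigma\in\hat A$, a non-increasing sequence $\nu_\sigma$ of
$nd_\sigma$ integers, cut into consecutive blocks $\nu_\sigma^1,\ldots,\nu^n_\sigma$
of length $d_\sigma$. The first block is constant, the last one is zero, and
$\nu_\sigma=0$ for all but finitely many $\sigma$.
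\end{description}
To such a datum we associate the $\g_0$-module given, for $a_i$ near $1$, by
\begin{equation}\label{eq:datum}
\rho_1(a_1)\cdots\rho_n(a_n)=\chi(a_1)\cdots\chi(a_n)\,R^+(a_1)R^-(a_n^{-1})\otimes
\bigotimes_{\sigma,i}\bS_{\nu_\sigma^i}(\sigma(a_i)).
\end{equation}
\end{definition}

The last factor is the highest weight space, for the block triangular subgroup, of
the irreducible representation $\bigotimes_\sigma\bS_{\nu_\sigma}$ of
$\prod_\sigma\GL_{nd_\sigma}(\C)$. If $R^+$ and $R^-$ have degrees $p$ and $q$, they
amount to a representation of the Banach algebra
$S^p(A)\hat\otimes S^q(A^{\rm op})$ of symmetric tensors.

\begin{theorem}\label{thm:gl}
Formula \eqref{eq:datum} defines a bijection from the isomorphism classes of highest
weight data onto the isomorphism classes of completely irreducible inducible
$\g_0$-modules.
\end{theorem}

\begin{proof}
We first consider the module of a datum. The operators $\rho_i$ with $1<i<n$ generate
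all endomorphisms of the finite dimensional factor, by the Chinese Remainder Theorem
and Burnside's Theorem. So (D2) implies complete irreducibility. Next fix $i<n$, and
choose integers $c_\sigma$ between the last entry of $\nu^i_\sigma$ and the first
entry of $\nu_\sigma^{i+1}$. Both $\det(g)^{-c_\sigma}\bS_{\nu^i_\sigma}(g)$ and
$\det(g)^{c_\sigma}\bS_{\nu_\sigma^{i+1}}(g^{-1})$ are polynomials in $g$. This gives
\eqref{eq:K}.

Now let $E$ be completely irreducible and inducible, and let $m_i$ be the degree of
$K_i$. Let $\cB_i$ be the closed unital algebra generated by $r_i(A)$. Each $r_i(1)$
is a scalar, so the germs $\rho_i$ are homogeneous.

\smallskip\noindent
{\bf Step 1: Multiplication $\cB_i\otimes\cB_{i+1}\to B(E)$ is injective.}
This is the classical argument of Murray and von Neumann. Suppose that
$\sum_kb_kc_k=0$, with linearly independent $b_k\in\cB_i$ and with
$c_k\in\cB_{i+1}$. Let $T=bc$, where $b$ is a product of elements of the $\cB_j$ with
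$j\ne i+1$, and $c\in\cB_{i+1}$. Then
\[ \sum_kb_kTc_k=c\Big(\sum_kb_kc_k\Big)b=0. \]
Such operators $T$ span a strongly dense subspace, so the relation holds for all
$T\in B(E)$. Operators of rank one now show that all $c_k$ vanish.

\smallskip\noindent
{\bf Step 2: Separation of the factors.}
The coefficient of $t^s$ in $K_i(1+ta)$ is a finite sum of products from $\cB_i$ and
$\cB_{i+1}$, and it vanishes for $s>m_i$. By Step~1 we may apply a functional to
either factor. Hence
\begin{equation}\label{eq:slice}
\xi(\rho_{i+1}^{-1})\,\rho_i\quad\text{and}\quad\xi(\rho_i)\,\rho_{i+1}^{-1}
\end{equation}
are homogeneous polynomials of degree $m_i$, for every $\xi\in B(E)'$. Taking
$\xi(\1)=1$ and using Lemma~\ref{lem:gauss}, we can write
\[ \rho_i=\phi_iR_i^+\quad(i<n),\qquad\rho_i^{-1}=\psi_i^{-1}R_i^-\quad(i>1), \]
with primitive polynomials $R_i^\pm$ and homogeneous scalar germs $\phi_i,\psi_i$.

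Fix $b$ near $1$ and put $u(a):=\phi_i(a)\phi_i(b)/\phi_i(ab)$. Then
\[ u(a)R_i^+(a)=R_i^+(ab)R_i^+(b)^{-1} \]
is a polynomial in $a$. By Lemma~\ref{lem:gauss}, $u$ is a polynomial. It is
homogeneous of degree $0$, so $u=1$. Thus $\phi_i$ and $R_i^+$ are multiplicative. In
the same way, $\psi_i$ is multiplicative and $R_i^-$ reverses products.

Put $\delta_i:=\phi_i/\psi_{i+1}$. By \eqref{eq:slice},
$\delta_i\,\xi(R^-_{i+1})R_i^+$ is a polynomial of degree at most $m_i$ for every
$\xi$. Using Lemma~\ref{lem:gauss} for $R_i^+$, we see that $\delta_iR_{i+1}^-$ is a
polynomial. Using it for $R_{i+1}^-$, we see that $\delta_i$ is a polynomial. For
$1<i<n$, the scalar germ $\eps_i:=\psi_i/\phi_i=R_i^+R_i^-$ is a polynomial as well.
By Theorem~\ref{thm:det}, all $\delta_i$ and $\eps_i$ are finite products of
functions $\det\circ\,\sigma$.

\smallskip\noindent
{\bf Step 3: The middle factors are finite dimensional.}
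Fix $i$ with $1<i<n$. Let $I$ be the intersection of the kernels of those $\sigma$
which occur in $\eps_i$, and let $r$ be the derivative of $R_i^+$ at $1$. For
$y\in I$ we have $\eps_i(1+ty)=1$, so that
\[ R_i^-(1+ty)\,\frac d{dt}R_i^+(1+ty)=\sum_{j\ge1}(-t)^{j-1}r(y^j). \]
The left hand side is a polynomial in $t$ of bounded degree. So the Lie ideal
$\ker r$ contains all high powers of elements of $I$. By Lemma~\ref{lem:nh},
$r(I^N)=0$ for some $N$.

Suppose that $r(I^{k+1})=0$ for some $k\ge1$. Then $r(I^k)$ is commutative and
normalized by $\g_0$. For $y\in I^k$, the function $R_i^+(1+ty)=e^{tr(y)}$ is a
polynomial of bounded degree, so $r(y)$ is nilpotent of bounded index.
Lemma~\ref{lem:nil} gives $r(I^k)=0$. By descending induction, $r(I)=0$.

Therefore $R_i^+$ factors through a polynomial representation of
$A/I\cong\prod_\sigma M_{d_\sigma}(\C)$, and $\cB_i$ is finite dimensional and
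semisimple. Its center commutes with all of $\g_0$, so $\cB_i$ is a full matrix
algebra. Hence $R_i^+$ is a multiple of a representation
$\bigotimes_\sigma\bS_{\kappa^i_\sigma}\circ\sigma$. Let $e_\sigma^i$ be the exponent
of $\sigma$ in $\eps_i$. Since $R_i^+$ and $\eps_i(R_i^+)^{-1}$ are polynomials, the
entries of $\kappa_\sigma^i$ lie between $0$ and $e_\sigma^i$.

\smallskip\noindent
{\bf Step 4: The datum.}
By Step~3, $E\cong M\otimes F$, where $F$ is the tensor product of the simple modules
of $\cB_2,\ldots,\cB_{n-1}$, and where $\cB_1$ and $\cB_n$ act on $M$. The
polynomials $R^+:=R_1^+$ and $R^-:=R_n^-$ then satisfy (D2). Put $\chi:=\psi_n$. Each
member of the sequence
\[ \psi_n,\ \phi_{n-1},\ \psi_{n-1},\ \ldots,\ \psi_2,\ \phi_1 \]
arises from its predecessor by multiplication with some $\delta_i$ or $\eps_i$. So
$\phi_i=\chi\prod_\sigma(\det\circ\,\sigma)^{b^i_\sigma}$, where $b^{n-1}_\sigma\ge0$
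and $b_\sigma^{i-1}\ge b_\sigma^i+e^i_\sigma$. Let $\nu^1_\sigma$ be the constant
block with entries $b^1_\sigma$, let $\nu_\sigma^n:=0$, and for $1<i<n$ let
$\nu^i_\sigma$ arise from $\kappa_\sigma^i$ by adding $b^i_\sigma$ to each entry.
Then (D3) and \eqref{eq:datum} hold.

\smallskip\noindent
{\bf Step 5: Uniqueness.}
By Lemma~\ref{lem:gauss}, a germ has at most one factorization into a scalar germ and
a primitive polynomial. So $\rho_n^{-1}$ determines $\chi$ and $R^-\otimes\1$, and
then $\rho_1$ determines $R^+\otimes\1$ and the $\nu^1_\sigma$. The representations
$\chi^{-1}\rho_i$ determine the remaining blocks, and $M$ is the corresponding
multiplicity space.
\end{proof}

\begin{corollary}
Let $G$ be the simply connected group with Lie algebra $\gl_n(A)$.
\begin{description}
\item[\rm(a)] A holomorphic character of $P$ defines a line bundle with non-zero
sections if and only if it has the form
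\[ \prod_i\chi(a_i)\prod_{\sigma,i}\det\sigma(a_i)^{b^i_\sigma},\qquad
b_\sigma^1\ge\cdots\ge b_\sigma^n=0. \]
These bundles are the tensor products of pullbacks of ample line bundles under the
maps from $G/P$ to finite dimensional Grassmannians induced by the $\sigma\in\hat A$.
\item[\rm(b)] The highest weight space of a completely irreducible holomorphic
$G$-module comes from a unique datum. Every datum occurs for some irreducible
holomorphic $G$-module.
\item[\rm(c)] If $\hat A=\emptyset$, then the highest weight of a completely
irreducible holomorphic $G$-module is of the form $(p,0,\ldots,0,-q)$ with
$p,q\in\N_0$.
\end{description}
\end{corollary}

\begin{proof}
If $\dim E=1$, then $R^\pm=1$ and all blocks are constant. The factor
$\prod_i\chi(a_i)$ extends to a character of $G$, so it defines a trivial bundle.
This gives (a). For the first part of (b), apply Theorem~\ref{thm:crit} with $P=G$,
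where every module is inducible. The second part follows from (F3), and (c) follows
from \eqref{eq:datum}.
\end{proof}

\begin{remark}
Complete irreducibility cannot be weakened to irreducibility in Theorem~\ref{thm:gl}.
Read \cite{Re} constructed an operator $T$ on $\ell^1$ without non-trivial closed
invariant subspaces. For $A=\C$ and $r_i(z):=zT$, the module $\ell^1$ is irreducible
and inducible. But the identity matrix does not act by a scalar, as it does in
\eqref{eq:datum}.
\end{remark}

\section{Simply laced root graded groups}\label{sec:5}

We now carry the classification over to all $\Delta$-graded Banach--Lie groups for
which $\Delta$ is irreducible, simply laced and of rank at least three. As before,
$\fp$ is minimal. The difficulty in type $A$ is that $\g_0$ is not a product, and
that $\g$ may be a non-trivial central extension.

\subsection*{Type $A$}

Let $\g$ be $A_{n-1}$-graded with $n\ge4$. By \cite{BM,Ne}, there is a unital
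associative Banach algebra $A$ such that $\g$ contains $\fsl_n(\C)\otimes A$ as a
$\g_\Delta$-submodule. The root spaces consist of the elements
$x_{ij}(a):=E_{ij}\otimes a$, and $[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)$ for distinct
$i,j,k$. Put
\[ T_{ij}(a,b):=[x_{ij}(a),x_{ji}(b)],\qquad h_{ij}(a):=(E_{ii}-E_{jj})\otimes a. \]
For $i\ne j$ we have $h_{ij}(a)=T_{ij}(a,1)=T_{ij}(1,a)$.

Let $\fl_{ij}$ be the span of the $T_{ij}(a,b)$. Then $\g_0':=\sum\fl_{ij}$ is dense
in $\g_0$. The element $T_{ij}(a,b)$ acts on the root spaces like the matrix
$abE_{ii}-baE_{jj}$. If $z\in\g_0'$ acts like $\diag(z_1,\ldots,z_n)$, then
\begin{equation}\label{eq:bracket}
[z,T_{ij}(a,b)]=T_{ij}(z_ia-az_j,b)+T_{ij}(a,z_jb-bz_i).
\end{equation}

The Jacobi identity gives $T_{ik}(ab,c)=T_{ij}(a,bc)+T_{jk}(b,ca)$ for distinct
$i,j,k$. As in \cite{KL}, it follows that
\begin{equation}\label{eq:cocycle}
\langle a,b\rangle:=T_{ij}(a,b)-h_{i2}(ab)+h_{j2}(ba)
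\end{equation}
does not depend on $(i,j)$, and that it is a \emph{cyclic cocycle}. This means that it
is antisymmetric and satisfies
$\langle ab,c\rangle=\langle a,bc\rangle+\langle b,ca\rangle$. The polynomial ring in
one variable and finite products of matrix algebras have $HC_1=0$ (\cite{Lo}). So on
these algebras every cyclic cocycle is a linear function of the commutator.

In particular, $\langle u,v\rangle=0$ if $u$ and $v$ are polynomials in the same
element of $A$. By \eqref{eq:bracket}, $[h_{ij}(u),h_{kl}(v)]$ is then a multiple of
$\langle u,v\rangle$ and vanishes. Hence Corollary~\ref{cor:poly} applies.

\begin{theorem}\label{thm:typeA}
A completely irreducible Banach $\g_0$-module $(\rho,E)$ is inducible if and only if
$E$ carries a module structure $(r_1,\ldots,r_n)$ as in Theorem~\ref{thm:gl} with
\begin{equation}\label{eq:ext}
\rho(T_{ij}(a,b))=r_i(ab)-r_j(ba)\quad\text{for all }a,b\in A,\ i\ne j.
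\end{equation}
\end{theorem}

\begin{proof}
If \eqref{eq:ext} holds, then $\rho\circ h_{ij}=r_i-r_j$. So both module structures
have the same maps $K_\alpha$, and one is inducible if and only if the other is. It
remains to construct, for inducible $E$, a representation $(r_1,\ldots,r_n)$ of $A^n$
satisfying \eqref{eq:ext}. It will automatically be completely irreducible.

Put $K_{ij}(a):=\exp\rho(h_{ij}(\log a))$. Then $K_{12}$, $K_{23}$, $K_{34}$ and
their product $K_{14}$ are polynomials. Let $m_1,m_2,m_3$ be the degrees of the first
three.

\smallskip\noindent
{\bf Step 1: Covariance.}
Let $\alpha$ be simple, $m:=m_\alpha$ and $V:=V(E)$. By \eqref{eq:garland},
Corollary~\ref{cor:poly} and (F3), $K_\alpha(c)$ is the restriction of
$(m!)^{-2}c^mf_\alpha^m$ to $V_\lambda=E$. The map
$f_\alpha^m\colon V_\lambda\to V_{\lambda-m\alpha}$ is bijective, and any
$d\in\exp\g_0$ preserves both spaces. Hence there is an invertible operator $S_d$ with
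\begin{equation}\label{eq:cov}
\rho(d)K_\alpha(c)=K_\alpha(\Ad(d)c)\,S_d\quad\text{for all }c\in\g_\alpha.
\end{equation}
For $d=\exp(-h_{23}(\log a))$ this reads $K_{23}(a)^{-1}K_{12}(c)=K_{12}(ca)S_d$.
Putting $c=1$ determines $S_d$, and we obtain
\begin{equation}\label{eq:sandwich}
K_{23}(a)^{-1}K_{12}(c)K_{14}(a)=K_{12}(ca)K_{34}(a).
\end{equation}

\smallskip\noindent
{\bf Step 2: The inverse of $K_{23}$ has a scalar denominator.}
Let $\mathcal T$ be the space of all $T\in B(E)$ for which $K_{23}(a)^{-1}TK_{14}(a)$
is a polynomial in $a$ of degree at most $m_1+m_3$. This condition is expressed by the
vanishing of finite differences, so $\mathcal T$ is strongly closed. By
\eqref{eq:sandwich}, $\mathcal T$ contains $K_{12}(e^{tc})$ for all $c$ and small $t$.
Hence it contains all powers $\rho(h_{12}(c))^k$.

Put $\fc:=\sum_{i,j\notin\{2,3\}}\fl_{ij}$. Since $\fc$ commutes with $K_{23}$ and
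$\fl_{23}$ commutes with $K_{14}$, the space $\mathcal T$ is stable under left
multiplication by $\rho(\fc)$ and right multiplication by $\rho(\fl_{23})$. From
\eqref{eq:cocycle} we get
\begin{equation}\label{eq:three}
\g_0'=\fc+h_{12}(A)+\fl_{23}.
\end{equation}
So the Poincar\'e--Birkhoff--Witt Theorem and polarization give
$\rho(U(\g_0'))\subseteq\mathcal T$. Complete irreducibility now yields
$\mathcal T=B(E)$.

Choose $w\in E$ and $\xi\in E'$ with $\xi(w)=1$, and use the operators
$T=\xi(\cdot)v$, $v\in E$. We find that $\xi(K_{14}(a)w)K_{23}(a)^{-1}$ is a
homogeneous polynomial. By Lemma~\ref{lem:gauss}, $K_{23}^{-1}=\eps^{-1}Q$ with a
primitive polynomial $Q$ and a scalar germ $\eps$. This germ equals $K_{23}Q$, so it
is a polynomial.

Apply \eqref{eq:cov} to $K_{23}$ and $d=\exp h_{21}(\log b)$. It gives
\[ \frac{\eps(ba)}{\eps(a)}\,Q(a)=S_d^{-1}Q(ba)\rho(d). \]
By Lemma~\ref{lem:gauss}, $\eps(ba)/\eps(a)$ is a polynomial in $a$. It is homogeneous
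of degree $0$, hence equal to $\eps(b)$. So $\eps$ is multiplicative, and
Theorem~\ref{thm:det} applies. Let $I$ be the intersection of the kernels of those
$\sigma$ which occur in $\eps$.

\smallskip\noindent
{\bf Step 3: The map $\rho\circ h_{23}$ vanishes on $I$.}
From \eqref{eq:bracket} and \eqref{eq:cocycle} we obtain
\begin{gather*}
[h_{21}(b)+h_{34}(b),h_{23}(a)]=h_{23}([b,a]),\\
[h_{23}(a),h_{21}(b)]=\langle a,b\rangle=T_{23}(a,b)-h_{23}(ba).
\end{gather*}
The first relation shows that $\ker(\rho\circ h_{23})$ is a Lie ideal of $A$. The
second one has the following consequence:
\begin{description}
\item[$(*)$] If $\rho\circ h_{23}$ vanishes on an ideal $J$, then $\rho$ annihilates
$\langle a,b\rangle$ and $T_{23}(a,b)$ whenever $a\in J$ or $b\in J$.
\end{description}
For $y\in I$, the series
\[ \sum_{j\ge1}(-t)^{j-1}\rho(h_{23}(y^j))=Q(1+ty)\,\frac d{dt}K_{23}(1+ty) \]
is a polynomial in $t$ of bounded degree. By Lemma~\ref{lem:nh}, $\rho\circ h_{23}$
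vanishes on some power of $I$.

Suppose that it vanishes on $I^{k+1}$, where $k\ge1$, and let $u\in I^k$. Then
$K_{23}(1+tu)=e^{t\rho(h_{23}(u))}$, so that $\rho(h_{23}(u))^{m_2+1}=0$. For $b$ near
$1$, the element $T_{23}(u,b)$ is conjugate to $h_{23}(bu)$ under
$\exp h_{12}(\log b)$. Hence
\begin{equation}\label{eq:nil}
\rho(T_{23}(u,b))^{m_2+1}=0
\end{equation}
for $b$ near $1$, and then for all $b\in A$.

Now let $b\in I$ and $z:=T_{23}(u,b)$. The entries $z_2=ub$ and $z_3=-bu$ lie in
$I^{k+1}$. We have $[z,\fc]=0$ and $[z,h_{12}(a)]=\langle a,z_2\rangle$. By $(*)$,
\eqref{eq:bracket} and \eqref{eq:three}, $\rho(z)$ commutes with $\rho(\g_0)$. It is
thus a scalar, and it vanishes by \eqref{eq:nil}.

Let $\fk$ be the span of all $\rho(T_{23}(u,b))$ with $u\in I^k$ and $b\in A$. By
\eqref{eq:bracket} and the preceding paragraph, $\fk$ is commutative and normalized by
$\g_0'$. Moreover, it is the sum of the finitely many subspaces
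$\rho(T_{23}(I^k,b))$, where $b$ runs through a basis of $A$ modulo $I$. By
\eqref{eq:nil} and Lemma~\ref{lem:nil}, $\fk=0$. So $\rho\circ h_{23}$ vanishes on
$I^k$, and by descending induction on $I$.

\smallskip\noindent
{\bf Step 4: The extension.}
By $(*)$, the cocycle $\rho(\langle\cdot,\cdot\rangle)$ factors through the product of
matrix algebras $A/I$. Hence $\rho(\langle a,b\rangle)=r_2([a,b])$ for a linear map
$r_2\colon A\to A/I\to B(E)$, which we choose to vanish on the center of $A/I$. Put
$r_i:=r_2+\rho\circ h_{i2}$. Then \eqref{eq:ext} follows from \eqref{eq:cocycle}.

Define $\hat\rho(\diag(a_1,\ldots,a_n)):=\sum_ir_i(a_i)$, and let $\fd\subseteq A^n$ be
the span of the matrices $abE_{ii}-baE_{jj}$. Formula \eqref{eq:bracket} also holds for
these matrices, so $\hat\rho$ is a homomorphism on $\fd$. For $a\in A$ choose
$a'\in[A,A]$ such that $a-a'$ is central modulo $I$. Then $a'E_{22}\in\fd$ and
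$r_2(a)=r_2(a')$. For $z\in\fd$ we obtain
\[ [\hat\rho(z),r_2(a)]=\hat\rho([z,a'E_{22}])=r_2([z_2,a']) =r_2([z_2,a]). \]
For $z=b'E_{22}$ this gives $[r_2(b),r_2(a)]=r_2([b,a])$. Since $A^n=\fd+AE_{22}$, the
continuous map $\hat\rho$ is a representation of $A^n$.
\end{proof}

\subsection*{Types $D$ and $E$}

\begin{remark}
In these types the problem reduces to the case treated in \cite{NS}. By \cite{BM,Ne},
$\g_0$ is topologically spanned by $\h\otimes A$, for a commutative Banach algebra $A$,
together with the commutators of these elements, which are central. On a completely
irreducible module the commutators act by scalars. These scalars vanish by the
Wintner--Wielandt Theorem, so that $\dim E=1$. By Corollary~\ref{cor:poly} and
Theorem~\ref{thm:det}, $E$ is inducible if and only if each $K_\alpha$ is a finite
product of characters of $A$.
\end{remark}

\appendix
\section{Polynomials and nilpotency}

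Let $A$ be a unital Banach algebra. Polynomials are continuous unless stated
otherwise, and a \emph{germ} is a germ of a holomorphic map at $1\in A$. A germ is a
polynomial as soon as its restrictions to all finite dimensional subspaces containing
$1$ are polynomials of bounded degree, since its higher Taylor terms then vanish.

\begin{lemma}\label{lem:gauss}
Let $R\colon A\to B(E)$ be a homogeneous polynomial with $R(1)=\1$. Then $R=dR_0$, where
$d$ is a scalar polynomial with $d(1)=1$ and $R_0$ is primitive. If $R$ is primitive and
$u$ is a scalar germ such that $uR$ is a polynomial, then $u$ is a polynomial of degree
at most $\deg(uR)$.
\end{lemma}

\begin{proof}
For a finite dimensional subspace $Y\ni1$, let $d_Y$ be the greatest common divisor of
the polynomials $\xi\circ R|_Y$, $\xi\in B(E)'$, normalized by $d_Y(1)=1$. It is
homogeneous. For $Y\subseteq Y'$, the restriction $d_{Y'}|_Y$ divides $d_Y$ and has the
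same degree as $d_{Y'}$. Choose $Y_0$ with $\deg d_{Y_0}$ minimal. Then the $d_Y$ with
$Y\supseteq Y_0$ are compatible, and they define a function $d$ on $A$.

Like $R$, the function $d$ has no zero in some closed ball of radius $\eps$ around $1$.
For $\|a\|\le\eps$ we thus have $d(1+ta)=\prod_j(1-c_jt)$ with $|c_j|\le1$. So $d$ is
bounded near $1$, hence continuous, and $R_0:=R/d$ is a polynomial. Its components have
no common divisor on any $Y\supseteq Y_0$, so $R_0$ is primitive.

If $R$ is primitive, then $d=1$. If also $uR$ is a polynomial, then on each
$Y\supseteq Y_0$ the germ $u$ is a rational function whose denominator divides all
components of $R$. So $u|_Y$ is a polynomial of degree at most $\deg(uR)$.
\end{proof}

The next result is the case of the field $\C$ in Chenevier's theorem on determinants
\cite[Thm.~2.12]{Ch}, which builds on work of Procesi. For commutative $A$ see also
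\cite{NS}. Note that each $\sigma\in\hat A$ is continuous, since its kernel is a maximal
ideal of finite codimension.

\begin{theorem}\label{thm:det}
Every polynomial $\delta\colon A\to\C$ with $\delta(1)=1$ and
$\delta(ab)=\delta(a)\delta(b)$ is a finite product
$\prod_{\sigma\in\hat A}(\det\circ\,\sigma)^{k_\sigma}$, with unique exponents
$k_\sigma\in\N_0$.
\end{theorem}

\begin{lemma}\label{lem:nh}
Let $I$ be an ideal of $A$, and let $S\subseteq A$ be a subspace with
$[A,S]\subseteq S$. If there is an $r$ such that $y^j\in S$ for all $y\in I$ and
$j\ge r$, then $I^N\subseteq S$ for some $N$.
\end{lemma}

\begin{proof}
Let $y,z\in I$. Linearizing $y^{2r}\in S$ gives
$\sum_{i=0}^{2r-1}y^izy^{2r-1-i}\in S$. In each term one exponent is at least $r$, and
$[y^j,A]\subseteq S$ for $j\ge r$. So each term is congruent to $y^{2r-1}z$ modulo $S$,
and $y^{2r-1}z\in S$. Thus $y^{2r}A\subseteq S$, and then $Ay^{2r}A\subseteq S$.

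Hence $S$ contains the ideal $I'$ generated by all $y^{2r}$. The Nagata--Higman Theorem
\cite{Hi} states that, in characteristic zero, a nil algebra of bounded index is
nilpotent. Applied to $I/I'$, it gives $I^N\subseteq I'$.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $E$ be an irreducible Banach module of a Lie algebra, and let $\fk\subseteq B(E)$ be
a commutative subspace normalized by its action. If $\fk$ is a finite sum of subspaces
consisting of nilpotent operators of bounded index, then $\fk=0$.
\end{lemma}

\begin{proof}
By polarization, all sufficiently long products of elements of $\fk$ vanish. So the
joint kernel of $\fk$ is a non-zero closed submodule, hence equal to $E$.
\end{proof}

\end{document}
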